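# Density evolution for generalized product codes without trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Häger, Pfister, Graell i Amat and Brännström proved that iterative erasure decoding of a deterministic generalized product code follows a density evolution recursion. We give a short, self-contained proof. The mean is found by an induction on the number of rounds that examines only the immediate neighbours of finitely many vertices. It needs no branching process and no local limit theorem. Concentration follows because one erasure changes the number of decoding failures by at most a constant, whatever the degrees. For $\ell$ rounds, this improves the original tail bound $\exp(-\beta n^{1/(2\ell+1)})$ to $2\exp(-\beta n)$, with $\beta$ explicit.

## 1. The theorem

Fix $c>0$, integers $L,T\ge1$, a symmetric $L\times L$ zero–one matrix $\eta$, a probability vector $(\gamma_i)_{i\in[L]}$, and a probability vector $\tau(i)=(\tau_t(i))_{t\in[T]}$ for each $i\in[L]$.

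The generalized product code $\mathcal C_n(\eta,\gamma,\tau)$ of [1] has a set $V$ of $n$ component codes, of which $\gamma_i n$ are at *position* $i$. Two distinct component codes at positions $i$ and $j$ share one bit if $\eta_{ij}=1$, and none otherwise. Component code $v$ corrects up to $t_v$ erasures, and we call $t_v$ its *capability*. Capabilities are assigned in one of two ways:

- deterministically, so that a fraction $\tau_t(i)$ of the codes at position $i$ have capability $t$; or
- independently at random, with law $\tau(i)$ at position $i$.

Throughout, $n\ge c$ ranges over the values for which the prescribed counts are integers.

Each bit is erased independently with probability $p=c/n$. The erased bits are the edges of a random graph $G$ on $V$. Write $d(v,S)$ for the number of neighbours of $v$ in $S$. Iterative decoding is the *peeling process*

$$
S_0=V,\qquad S_{r+1}=\{v\in S_r:\ d(v,S_r)>t_v\}. \tag{1}
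$$

The fraction of component codes that declare failure after $\ell$ iterations is $W=|S_\ell|/n$.

Let $\mathrm{Po}(\lambda)$ denote a Poisson variable of mean $\lambda$. The density evolution equations are $x_i^{(0)}=1$ and

$$
\lambda_i^{(r)}=c\sum_j\eta_{ij}\gamma_j x_j^{(r)},\qquad
x_i^{(r+1)}=\sum_t\tau_t(i)\,\mathbb P\big(\mathrm{Po}(\lambda_i^{(r)})\ge t\big),
$$

$$
z^{(r+1)}=\sum_{i,t}\gamma_i\tau_t(i)\,\mathbb P\big(\mathrm{Po}(\lambda_i^{(r)})>t\big).
$$

**Theorem.** *Fix $\ell\ge1$. Under either assignment of capabilities:*

**(a)** $\mathbb EW\to z^{(\ell)}$ *as $n\to\infty$.*

**(b)** *For every $n$ and every $\varepsilon>0$,*

$$
\mathbb P\big(|W-\mathbb EW|\ge\varepsilon\big)\le 2\exp\left(-\frac{\varepsilon^2 n}{8(c+2)(T+1)^{2\ell}}\right).
$$

The main result of [1], Theorem 3 there, asserts (a) together with a tail bound $e^{-\beta n^\delta}$ for some $\beta,\delta>0$ and all large $n$. Part (b) gives this with $\delta=1$. Theorem 1 of [1], on half-product codes, is the case of one position and one capability.

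## 2. Previous proofs and what is new

**The mean.** The recursion goes back to the branching process heuristic of Pittel, Spencer and Wormald [2] for the $k$-core. Justesen and Høholdt [3] connected that problem to product codes. Every proof of (a) or its analogues that I know has three stages:

1. The fate of a vertex depends only on its depth-$\ell$ neighbourhood.
2. That neighbourhood is a tree with high probability, and converges in law to a Poisson branching process.
3. Peeling on the branching process obeys the recursion.

For half-product codes, [1] proves stage 2 using an exploration process, stopping times and a second-moment bound on the size of the neighbourhood. In general it quotes the local limit theorem of Bollobás, Janson and Riordan [4, Theorem 11.6]. Local limits likewise underlie the analyses of peeling in [5, 6, 7] and the recent general framework [8].

**Concentration.** The proof in [1] combines a bound on the maximum degree with Warnke's typical bounded differences inequality [9], and obtains $\delta=1/(2\ell+1)$. In the configuration model, Bollobás and Riordan [10] obtain exponential tails for all local statistics by truncating degrees. For the peeling of vertices of degree at most one in a hypergraph, [11, Appendix A] argues by induction on rounds that each extra deletion affects boundedly many other vertices.

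**What is new.** The main contribution is the proof of (a), which dispenses with stages 1 and 2 and with the branching process itself. We *pin* finitely many vertices, that is, forbid their removal. Pinning one vertex determines its fate exactly, on any graph. Pinning several gives an upper bound on the survival of each. The two computations yield the same limiting probability, so the upper bound is an equality with high probability. This gives the independence that is usually obtained from the tree.

For (b), Lemma 3 carries the bounded-propagation idea that appears in [11] over to arbitrary capabilities. It shows that the large worst-case differences that led [1] to use [9] do not occur. The usual Bernstein-type martingale computation (see [12]), which we include, then finishes the proof.

Pinning a single vertex is a familiar device. It appears on trees in [1, §IV-C], as postponing the removal of the root, and in the dynamic cavity method [13]. Tracking the asymptotic independence of finitely many vertices is the viewpoint of propagation of chaos [14].

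The proof uses no result from these papers. Beyond elementary probability, it needs only the Poisson limit of the binomial distribution, Poisson thinning and, for random capabilities, the strong law of large numbers.

## 3. The mean

In this section capabilities may be arbitrary integers. For $R\subseteq V$, let $S_r^R$ be the process (1), modified so that vertices of $R$ are never removed. We say that $R$ is *pinned*.

**Lemma 1.** *In any graph, and for any $v\in R$,*

$$
v\in S_{r+1}\quad\Longrightarrow\quad d(v,S_r^R)>t_v .
$$

*If $R=\{v\}$, the converse also holds.*

*Proof.* By induction $S_r\subseteq S_r^R$, which gives the implication. Now let $R=\{v\}$ and suppose that $v\in S_s\setminus S_{s+1}$ for some $s\le r$. The pin has no effect in the first $s$ rounds, so $S_r^R\subseteq S_s^R=S_s$. Hence $d(v,S_r^R)\le d(v,S_s)\le t_v$. ∎

The *type* of a vertex is the pair $(i,t)$ of its position and capability. Put $\mu_{i,t}=\gamma_i\tau_t(i)$, with $\mu_{i,t}=0$ for $t\notin[T]$. For all integers $t$, define

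$$
q_0(i,t)=1,\qquad q_{r+1}(i,t)=\mathbb P\big(\mathrm{Po}(\lambda_i^{(r)})>t\big).
$$

In this notation the density evolution equations read

$$
\lambda_i^{(r)}=\sum_{j,t}c\,\eta_{ij}\,\mu_{j,t}\,q_r(j,t-1),\qquad
z^{(\ell)}=\sum_{i,t}\mu_{i,t}\,q_\ell(i,t). \tag{2}
$$

Call a sequence of random graphs $G_n$, defined for large $n$, *admissible* if:

- the vertices have nonrandom types from a fixed finite set, with $\mu_{i,t}n+o(n)$ vertices of each type $(i,t)$; and
- edges are present independently, with probability $c\eta_{ij}/n$ between positions $i$ and $j$.

Admissibility is preserved if we delete a bounded number of specified vertices, or lower their capabilities by one.

**Proposition 2.** *Fix $r,k\ge0$. In any admissible sequence, let $v_1,\dots,v_k$ be distinct nonrandom vertices whose types $(i_h,t_h)$ do not depend on $n$. Then the indicators of the events $\{v_h\in S_r\}$ converge jointly in law to independent Bernoulli variables with means $q_r(i_h,t_h)$.*

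*Proof.* The case $r=0$ is trivial. Assume the statement for $r$, for all $k$ and all admissible sequences. Let $R=\{v_1,\dots,v_k\}$ and $K_h=d(v_h,S_r^R)$.

**Step 1: pin.** We claim that

$$
K_1,\dots,K_k\ \text{ converge jointly in law to independent variables }\ \mathrm{Po}\big(\lambda_{i_h}^{(r)}\big). \tag{3}
$$

Reveal the edges that meet $R$. Let $N_{h,j,t}$ count the neighbours of $v_h$ outside $R$ that have type $(j,t)$. These counts are independent binomials. So the finite array $N$ converges in law to an array $N^*$ of independent Poisson variables with means $c\,\eta_{i_hj}\,\mu_{j,t}$.

Let $\mathcal E$ be the event that no two vertices of $R$ are adjacent or have a common neighbour. It fails with probability at most $\binom k2(p+|V|p^2)=o(1)$.

Fix a possible value $m$ of $N^*$. Condition on any outcome of the revealed edges for which $\mathcal E$ holds and $N=m$. All such outcomes are the same up to relabelling vertices within types.

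Each neighbour of $R$ now has exactly one pinned neighbour. Outside $R$, the pinned process is therefore ordinary peeling on $G_n-R$, with the capability of each neighbour of $R$ lowered by one. The edges of $G_n-R$ are independent of those revealed, so this is again an admissible sequence. By the induction hypothesis, the neighbours of $R$ belong to $S_r^R$ asymptotically independently. One of original type $(j,t)$ does so with limiting probability $q_r(j,t-1)$.

We may average over $m$, because $\mathbb P(\mathcal E,\,N=m)\to\mathbb P(N^*=m)$ and these limits sum to one. Thus the $K_h$ converge jointly in law to

$$
\sum_{j,t}\mathrm{Bin}\big(N^*_{h,j,t},\ q_r(j,t-1)\big),\qquad h=1,\dots,k,
$$

where all the summands are independent. Since $\mathrm{Bin}(\mathrm{Po}(\lambda),q)$ has law $\mathrm{Po}(\lambda q)$, equation (2) gives (3).

**Step 2: unpin.** Let $A_h=\{v_h\in S_{r+1}\}$ and $B_h=\{K_h>t_h\}$. By (3), the events $B_h$ are asymptotically independent, and

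$$
\mathbb P(B_h)\to q_{r+1}(i_h,t_h).
$$

Step 1 also applies when only $v_h$ is pinned. In that case Lemma 1 is an equivalence, so

$$
\mathbb P(A_h)\to q_{r+1}(i_h,t_h)
$$

as well. But $A_h\subseteq B_h$ by Lemma 1, and hence $\mathbb P(B_h\setminus A_h)\to0$. The indicators of the $A_h$ therefore have the same joint limit as those of the $B_h$. This is the statement for $r+1$. ∎

**Proof of (a).** Vertices of the same type are equally likely to lie in $S_\ell$. So for any admissible sequence, Proposition 2 with $k=1$ gives

$$
\mathbb E|S_\ell|/n\ \to\ \sum_{i,t}\mu_{i,t}\,q_\ell(i,t)=z^{(\ell)}.
$$

This covers deterministic capabilities.

For random capabilities, take those at position $i$ to be the first $\gamma_in$ terms of one infinite i.i.d. sequence with law $\tau(i)$. By the strong law of large numbers, conditioning on these sequences almost surely gives an admissible sequence of graphs. So the conditional mean of $W$ tends to $z^{(\ell)}$ almost surely, and bounded convergence gives (a). ∎

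## 4. Concentration

A vertex may have large degree in $G$, but it has at most $T$ surviving neighbours when it is removed. This limits how fast a change can spread.

**Lemma 3.** *Consider two graphs on $V$, each with capabilities in $[T]$, and let $S_r$ and $S'_r$ be their peeling processes. Suppose that, with at most two exceptions, every vertex has the same neighbours and the same capability in both. Then*

$$
\big|\,|S_\ell|-|S'_\ell|\,\big|\le C:=2(T+1)^\ell .
$$

*Proof.* Put $D_r=S'_r\setminus S_r$, and let $v\in D_{r+1}\setminus D_r$ be a nonexceptional vertex. Then $v\in S_r\setminus S_{r+1}$ and $v\in S'_{r+1}$, so

$$
d(v,S_r)\le t_v<d(v,S'_r).
$$

Thus $v$ is a vertex of $S_r$ with a neighbour in $D_r$. Each vertex of $D_r$ has already been removed in the first process, so in the first graph it has at most $T$ neighbours in $S_r$. There are therefore at most $T|D_r|$ such vertices $v$, and

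$$
|D_{r+1}|\le(T+1)|D_r|+2 .
$$

Since $D_0=\varnothing$ and $T\ge1$, induction gives $|D_r|\le2(T+1)^r-2$. Exchanging the two graphs completes the proof. ∎

**Proof of (b).** We may assume $\varepsilon\le1$. The variable $F=|S_\ell|$ is a function of independent inputs $\xi_1,\dots,\xi_M$. These are the $n$ capabilities, which are constants in the deterministic case, and at most $n^2/2$ erasure indicators. By Lemma 3, changing one input changes $F$ by at most $C$.

Write $F-\mathbb EF=\sum_kY_k$, where

$$
Y_k=\mathbb E[F\mid\xi_{\le k}]-\mathbb E[F\mid\xi_{<k}].
$$

Given $\xi_{<k}$, the variable $Y_k$ is a mean-zero function of $\xi_k$. By independence of the inputs, its values differ by at most $C$. Hence $|Y_k|\le C$, and its conditional variance is at most $\sigma_k^2$, where $\sigma_k^2=C^2$ for a capability and $\sigma_k^2=pC^2$ for an erasure indicator. Note that $\sum_k\sigma_k^2\le(c+2)C^2n/2$.

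Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathbb E[e^{sY_k}\mid\xi_{<k}]\le e^{s^2\sigma_k^2}$ whenever $|s|\le1/C$. Applying this for $k=M,\dots,1$ gives

$$
\mathbb E\,e^{s(F-\mathbb EF)}\le\exp\big(s^2(c+2)C^2n/2\big).
$$

Markov's inequality with $s=\pm\varepsilon/((c+2)C^2)$ now yields

$$
\mathbb P\big(|F-\mathbb EF|\ge\varepsilon n\big)\le2\exp\left(-\frac{\varepsilon^2n}{2(c+2)C^2}\right).
$$

This is (b), and the proof of the theorem is complete. ∎

## 5. Two remarks

**The exponent $\delta=1$ is optimal.** With probability at least $(1-c/n)^{n^2/2}=e^{-(c/2+o(1))n}$ no bit is erased, and then $W=0$. So for $0<\varepsilon<z^{(\ell)}$, no tail bound $e^{-\beta n^\delta}$ with $\delta>1$ can hold.

**Other decoding schedules.** In [1, §VI-C] the theorem is extended to schedules in which only a prescribed set of positions is active in each round. Vertices at inactive positions are not removed in that round. Accordingly, set $x_i^{(r+1)}=x_i^{(r)}$ and $q_{r+1}(i,t)=q_r(i,t)$ when position $i$ is inactive in round $r+1$. The first identity in (2) still holds, and the second defines $z^{(\ell)}$.

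The same proof covers this case. Section 4 is unchanged, and Lemma 1 holds whenever $v$ is active in round $r+1$. In Proposition 2, give each vertex its own fixed time $r_h\le r$, with event $\{v_h\in S_{r_h}\}$ and limit $q_{r_h}(i_h,t_h)$.

In the induction step, first replace $r_h$ by the last round up to $r_h$ in which $v_h$ is active. This changes neither the event nor the claimed limit. If there is no such round, the event is certain, the limit is $1$, and $v_h$ can be omitted from $R$. Steps 1 and 2 then apply with $K_h=d(v_h,S^R_{r_h-1})$.
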